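\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\bM{\mathbb M}
\newcommand\bB{\mathbb B}
\newcommand\cA{\mathcal A}
\newcommand\cW{\mathcal W}
\newcommand\fS{\mathfrak S}
\newcommand\Vn{V^\natural}
\newcommand\tE{{}^2\mathrm E_6(2)}
\newcommand\Co{\mathrm{Co}}
\newcommand\ev{\mathrm{ev}}
\newcommand\odd{\mathrm{odd}}
\newcommand\rep[1]{\mathbf{#1}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\tr{tr}

\title{Extended supersymmetry and the Baby Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unitary holomorphic SVOAs of central charge $48$ with $N{=}2$ and $N{=}4$ supersymmetry whose supersymmetry-preserving automorphism groups are the Baby Monster $\bB$ and the simple group $\tE$. Below spin $2$ they contain nothing but the generators of the superconformal algebra. They form a Monster counterpart to the known $N{=}2$ and $N{=}4$ theories, whose sporadic symmetry groups all lie in Conway's group. The $N{=}2$ theory shares all but one of its polar coefficients with the extremal elliptic genus of index $8$.
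\end{abstract}
\maketitle

\section{Introduction}

Our main result realizes the Monster, the Baby Monster and $\tE$ as the symmetry groups of three superconformal theories with the same central charge.

\begin{theorem}
For each $N\in\{1,2,4\}$ there is a unitary holomorphic SVOA $V$ of central charge $48$ with the following properties. It has $V_{1/2}=0$, and $V_1$ and $V_{3/2}$ are exactly the R-currents and the $N$ supercurrents of a superconformal algebra with the same conformal vector as $V$. The group $\Aut_N(V)$ of automorphisms fixing this algebra pointwise, and the complement in $V_2$ of the fields belonging to this algebra, are:
$$\begin{array}{l|l|l|l}
N & V_1 & \Aut_N(V) & \text{other fields of spin }2\\ \hline &&&\\[-9pt]
1 & 0 & \bM & \rep{196883}\\[3pt]
2 & \mathfrak u(1)_{16} & \bB & \rep{96255}_0\oplus\rep{4371}_{4}\oplus\rep{4371}_{-4}\\[3pt]
4 & \mathfrak{su}(2)_8 & \tE & (\rep{48620}\boxtimes\rep1)\oplus(\rep{1938}\boxtimes\rep5)
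\end{array}$$
\end{theorem}

The new cases are $N=2$ and $N=4$. The $N=1$ theory is a symmetric square of the moonshine module, whose twist field and its operator product go back to Witten \cite[\S4]{Wit07}. We keep it in the statement because one argument covers all three rows.

Let us fix the terms. An SVOA is a super vertex operator algebra, graded by ``spin,'' with $V_0$ spanned by the vacuum. It is \emph{holomorphic} if $V_\ev$ is strongly rational and $V$ is its only irreducible Neveu--Schwarz module. We write $\fS_N$ for the universal $N{=}1$, $N{=}2$ or small $N{=}4$ superconformal vertex algebra with $c=48$. In $\fS_2$ the R-current has $J_{(1)}J=c/3=16$ and the supercurrents have charges $\pm1$. In $\fS_4$ the R-currents form $\mathfrak{su}(2)$ at level $c/6=8$ and the supercurrents form two doublets. Groups are named as in \cite{ATLAS}. Irreducible representations are named by their dimensions, and subscripts in the table are R-charges.

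Extended supersymmetry has so far met the sporadic groups through the Leech lattice. Duncan's $c=12$ theory has an $N{=}1$ structure with symmetry $\Co_1$ \cite{Dun07}. The same theory carries $N{=}2$ and $N{=}4$ structures preserved by the stabilizers of planes and $3$-planes, which gives the mock modular moonshine modules of \cite{CDD15}. At $c=24$ there are $N{=}2$ and $N{=}4$ theories associated with $\mathrm M_{23}$ and $\mathrm M_{11}$ \cite{BDFK15,Har16}. All the sporadic groups involved are subgroups of $\Co_0$. How general these examples are was asked in \cite{CHKW15}. Ferrari and Harrison \cite[\S7]{FH17} asked for theories with $c>24$ and large sporadic symmetry other than symmetric products of the known extremal theories. On the Monster side, the $c=24$ theory of \cite{DGH88} has no currents and so cannot have extended supersymmetry \cite{MS23}. Any finite group can be made to act by permuting tensor factors, and every finite group is the full automorphism group of some holomorphic VOA \cite{FG26}. For $\bB$, however, a permutation action needs more than $10^{10}$ factors.

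The Theorem shows that the pattern $N=1,2,4$ is not special to Conway's group, and that it reaches the second largest sporadic group already at $c=48$. The two new theories are not symmetric products of the theories tabulated in \cite{FH17}, since such a product with $c=48$ has either no currents or at least $24$. In physical language they are orbifolds of $\Vn\otimes\Vn$ by the flip together with a diagonal group $\Lambda\subset\bM$ of order $N$, all of whose involutions lie in class $2A$. The twisted sectors supply one supercurrent for each element of $\Lambda$ and one current for each involution in $\Lambda$.

Section~\ref{sec.construct} builds $V$. Section~\ref{sec.susy} finds its superconformal structure. There we close the operator products by counting the spin-$2$ invariants of a finite group, a device used for $N{=}1$ structures in \cite{Dun07} and \cite[\S3]{JF19}, here adapted to allow R-currents. Section~\ref{sec.aut} determines the automorphism groups. Section~\ref{sec.genus} compares the $N{=}2$ theory with the extremal elliptic genus of \cite{GGKMO08}. It is not extremal, and we identify the one coefficient by which it misses.

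\section{Two copies of the Monster}\label{sec.construct}

\subsection{Ising vectors}\label{sub.facts}

Let $\Vn$ be the moonshine module \cite{FLM88}, with conformal vector $\omega$. On fields of spin $2$ we write $a\cdot b=a_{(1)}b$. An \emph{Ising vector} $e$ generates the $c=\frac12$ minimal model $L_0$, whose other irreducible modules are $L_{1/2}$ and $L_{1/16}$. Its Miyamoto involution $\tau_e$ lies in class $2A$, with centralizer $2{\cdot}\bB$. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{Hoe10,Yam05} Let $B_0$ be the commutant of $e$. Then $\Vn$ and its irreducible $\tau_e$-twisted module decompose as
\begin{align*}
\Vn&=L_0{\otimes}B_0\ \oplus\ L_{1/2}{\otimes}B_1\ \oplus\ L_{1/16}{\otimes}B_T,\\
\Vn(\tau_e)&=L_{1/2}{\otimes}B_0\ \oplus\ L_0{\otimes}B_1\ \oplus\ L_{1/16}{\otimes}B_T.
\end{align*}
Here $B_1$ and $B_T$ are irreducible $B_0$-modules of lowest spins $\frac32$ and $\frac{31}{16}$. The group $2{\cdot}\bB$ acts on both spaces through its action on the $B_i$. One has $\Aut(B_0)=\bB$, $(B_0)_1=0$, $(B_0)_2=\rep1\oplus\rep{96255}$ and $(B_1)_{3/2}=\rep{4371}$.

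\item[(F2)] \cite{Con85,Miy96,Miy04} There is a conformal embedding $W^{\otimes3}\subset\Vn$ with $W=V_{\sqrt2E_8}^+$. The conformal vector of $W$ is a sum of $16$ commuting Ising vectors. Moreover $W$ contains three Ising vectors with $e\cdot e'=\frac14(e+e'-e'')$, and similarly for the other pairs. Their Miyamoto involutions act trivially on $W^{\otimes3}$ and are the three involutions of a four-group.

\item[(F3)] \cite{ATLAS,HLY12} The centralizer of this four-group is $2^2{\cdot}\tE$. The subspace of $\Vn_2$ fixed by the four-group is $4{\times}\rep1\oplus2{\times}\rep{1938}\oplus\rep{48620}$. The representation $\rep{4371}$ restricts to $\rep1\oplus\rep{1938}\oplus\rep{2432}$, and the four-group acts nontrivially only on the last summand.
\end{itemize}

For $N=1,2,4$, let $\Lambda$ be respectively the trivial group, $\langle\tau_e\rangle$, and the four-group in (F2). For $1\ne\lambda\in\Lambda$ let $e_\lambda$ be the corresponding Ising vector. Put
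$$M=(\Vn)^\Lambda,\qquad S=C_\bM(\Lambda)/\Lambda=\bM,\ \bB,\ \tE,\qquad \omega_A=0,\ \ e,\ \ \tfrac45(e+e'+e'').$$
The simple group $S$ acts faithfully on $M$, and $M_2^S$ is spanned by $\omega$ and the $e_\lambda$. The vector $\omega_A$ is a Virasoro vector with $\omega_A\cdot e_\lambda=2e_\lambda$. When $N=4$ its central charge is $\frac65$, and $\omega_A-e_\lambda$ generates the $c=\frac7{10}$ minimal model.

We also use two standard facts about simple current extensions \cite{Car20,EMS20}. Such an extension is determined up to isomorphism by the modules that occur in it. Consequently an automorphism of the base that preserves this set of modules lifts to the extension, and the lift is unique up to a character of the grading group.

\subsection{The modules of $M$}\label{sub.anyons}

\begin{lemma}
The VOA $M$ is strongly rational. Its irreducible modules $M_a$ are simple currents, indexed by an elementary abelian group $\cA$ of order $N^2$, and have spins in $\frac12\bZ$. The group $S$ fixes each of them up to isomorphism. The vectors of spin at most $1$ in $\bigoplus_aM_a$ are spanned by the vacuum and by one vector $\psi_\lambda$ of spin $\frac12$ for each $\lambda\neq1$. The $\psi_\lambda$ lie in distinct modules $M_{f_\lambda}$.
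\end{lemma}

\begin{proof}
Strong rationality is \cite{CM16}. By \cite{Kir02,DNR21}, the module category of $M$ is the double of $\Lambda$ twisted by a class in $\mathrm H^3(\Lambda;\mathrm U(1))$. By (F1) each $\Vn(\lambda)$ has spins in $\frac12\bZ$, so this class vanishes on every subgroup of order $2$. For our $\Lambda$ these subgroups detect $\mathrm H^3$, so the class is zero.

Thus $\cA\cong\Lambda\times\Lambda^\vee$, and the $M_a$ are the $\Lambda$-eigenspaces of $\Vn$ and of the $\Vn(\lambda)$. The low spins are read off from (F1), with $\psi_\lambda$ the top vector of $L_{1/2}\otimes B_0$. Finally, $S$ fixes the characters of $\Lambda$ and each $f_\lambda$, and these generate $\cA$.
\end{proof}

With the action in (F1), $M_{f_\lambda}$ is the $\Lambda$-fixed subspace of $\Vn(\lambda)$. So it is an $S$-module in which $\psi_\lambda$ is invariant. By (F1) and (F3),
\begin{equation}\label{eq.32}
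(M_{f_\lambda})_{3/2}=\rep1\oplus\rep{4371}\quad(N=2),\qquad (M_{f_\lambda})_{3/2}=2{\times}\rep1\oplus\rep{1938}\quad(N=4).
\end{equation}

\subsection{The diagonal extension and its flip}\label{sub.Y}

The diagonal in $\cA\times\cA$ has integral spins, and its order is the square root of $|\cA\times\cA|$. Therefore
$$Y=\bigoplus_{a\in\cA}M_a\otimes M_a$$
is a strongly rational holomorphic VOA of central charge $48$. By the Lemma,
\begin{equation}\label{eq.Y}
\begin{aligned}
Y_1&=\bigoplus_{\lambda\ne1}\bC\,\psi_\lambda{\otimes}\psi_\lambda,\\
Y_2&=M_2{\otimes}1\ \oplus\ 1{\otimes}M_2\ \oplus\ \bigoplus_{\lambda\neq1}\Bigl(\psi_\lambda{\otimes}(M_{f_\lambda})_{3/2}\oplus(M_{f_\lambda})_{3/2}{\otimes}\psi_\lambda\Bigr).
\end{aligned}
\end{equation}

Let $s$ act on every summand by the flip $x\otimes y\mapsto y\otimes x$, with no signs. This is an automorphism of $Y$. Indeed, the product of the summands $a$ and $b$ is an intertwining operator for $M\otimes M$. It is therefore a multiple of $\mathcal Y\otimes\mathcal Y$, where $\mathcal Y$ spans the intertwining operators $M_a\times M_b\to M_{a+b}$ \cite{ADL05}, and so it commutes with the flip. Write $Y^\pm$ for the eigenspaces of $s$, and $Y(s)$ for the irreducible $s$-twisted $Y$-module, which is unique by \cite{DLM00}.

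We recall the flip-twisted modules of $M\otimes M$ from \cite{BDM02}. They are completely reducible, and the irreducible ones are modules $T(M_a)$ with underlying space $M_a$. If $u\in M_2$ is a Virasoro vector of central charge $c_u$, then
\begin{equation}\label{eq.BDM}
(u\otimes1+1\otimes u)_{(1)}=\tfrac12u_{(1)}+\tfrac1{16}c_u\qquad\text{on }T(M_a).
\end{equation}
In particular, a vector of spin $h$ in $M_a$ has spin $\frac32+\frac h2$ in $T(M_a)$.

\begin{proposition}
As a twisted $M\otimes M$-module, $Y(s)\cong T(M)^{\oplus N}$.
\end{proposition}

\begin{proof}
Let $\chi_a$ be the character of $M_a$. The graded trace of $s$ on $Y$ is $\sum_a\chi_a(2\tau)$. Since $Y(s)$ has positive spins, its character is exactly the transform of this trace under $\tau\mapsto-1/\tau$ \cite{DRX17,EMS20}. The modular S-matrix of $M$ is $1/N$ times the character table of $\cA$, so its column sums are $N\delta_{b,0}$. Hence $Y(s)$ has character $N\chi_0(\tau/2)$.

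Among the $T(M_a)$, only $T(M)$ contains a vector of spin $\frac32$, and it contains just one up to scale. So $T(M)$ occurs $N$ times, and these copies exhaust the character.
\end{proof}

\subsection{The superalgebra}\label{sub.V}

The spins of $Y(s)$ lie in $\frac12\bZ$. By \cite{CM16,EMS20}, $Y^+$ is therefore strongly rational with four irreducible modules, all simple currents of order at most $2$. They are $Y^+$, $Y^-$, and the parts $Y(s)_\bZ$ and $Y(s)_{\bZ+1/2}$ of integral and half-integral spin. We define $V$ to be the simple current extension
$$V=Y^+\oplus Y(s)_{\bZ+1/2}.$$
It is a simple holomorphic SVOA \cite{Car20}, with
$$V_{1/2}=0,\qquad V_1=Y_1,\qquad \dim V_1=N-1,\qquad \dim V_{3/2}=N.$$

\begin{lemma}
An automorphism of $V$ that acts trivially on $(M\otimes M)^s$ and on $V_{3/2}$ is the identity.
\end{lemma}

\begin{proof}
The half-integral part of $T(M)$ is an irreducible $(M\otimes M)^s$-module, so it is generated by its top vector. The automorphism therefore fixes $V_\odd$ pointwise. Since $V$ is simple, $V_\odd$ generates $V$.
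\end{proof}

\subsection{Unitarity}

By (F2), $Y^+$ is a conformal extension of $48$ copies of $(L_0\otimes L_0)^s$. This algebra is $V_{4\bZ}^+$, the involution-fixed part of the lattice VOA whose generator has norm $16$ \cite{DGH98}. The orthogonal complement of $A_{15}$ in $D_{16}$ is such a lattice. Passing to fixed points exhibits $V_{4\bZ}^+$ as the commutant of $\mathfrak{so}(16)_2$ in $\mathfrak{so}(16)_1\otimes\mathfrak{so}(16)_1$, and it is regular by \cite{CM16}.

Regular cosets of WZW algebras, and their tensor products, are completely unitary \cite{Gui20}. So are their simple conformal extensions \cite{CGGH23}, and hence so is $Y^+$. A simple SVOA of CFT type whose even part is completely unitary is unitary \cite{Gau24}. Thus $V$ is unitary. In particular, it has a nondegenerate invariant bilinear form.

\section{Constructing the superconformal structures}\label{sec.susy}

\subsection{The currents}\label{sub.currents}

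Fix $\lambda\ne1$ and put $E_\lambda=e_\lambda\otimes1+1\otimes e_\lambda$. The vector $\psi_\lambda\otimes\psi_\lambda$ commutes with $(\omega-e_\lambda)\otimes1+1\otimes(\omega-e_\lambda)$. By (F1), the commutant of the latter in $M\otimes M$ is $L_0\otimes L_0$. So $Y$ contains the subalgebra
$$K_\lambda=L_0{\otimes}L_0\ \oplus\ L_{1/2}{\otimes}L_{1/2},$$
with conformal vector $E_\lambda$. This is the even part of two free fermions, that is, the lattice VOA of $\bZ\alpha$ with $(\alpha,\alpha)=4$.

Let $J_\lambda=2\alpha(-1)1$, a multiple of $\psi_\lambda\otimes\psi_\lambda$. For a suitable normalization of the lattice vectors $e^{\pm\alpha}$, which have $J_\lambda$-charge $\pm8$, we have
\begin{equation}\label{eq.K}
(J_\lambda)_{(1)}J_\lambda=16,\qquad E_\lambda=\tfrac1{32}(J_\lambda)_{(-1)}J_\lambda,\qquad e_\lambda\otimes1-1\otimes e_\lambda=\tfrac12(e^\alpha+e^{-\alpha}).
\end{equation}
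The flip fixes $J_\lambda$, so by the last formula it negates $e^{\pm\alpha}$.

\begin{proposition}
The Lie algebra $V_1$, its level, and its representation $V_{3/2}$ are the same as in $\fS_N$. The Sugawara vector of $V_1$ is $\nu=\omega_A\otimes1+1\otimes\omega_A$.
\end{proposition}

\begin{proof}
There is nothing to prove for $N=1$. By \eqref{eq.BDM}, $(E_\lambda)_{(1)}$ acts on $V_{3/2}$ as $\frac1{32}$. The positive modes of $J_\lambda$ annihilate $V_{3/2}$, because $V_{1/2}=0$. So \eqref{eq.K} gives $(J_\lambda)_{(0)}^2=1$ on $V_{3/2}$. For $N=2$ the operator $J_{(0)}$ is skew for the invariant form, so its eigenvalues are $1$ and $-1$, as required.

For $N=4$, the three $J_\lambda$ are mutually orthogonal, since they lie in different summands of $Y$. If they commuted, then so would the $E_\lambda$, contrary to (F2). A nonabelian three-dimensional Lie algebra with a nondegenerate invariant form is $\mathfrak{sl}_2$. The semisimple element $J_\lambda$ has only the eigenvalues $\pm1$ on $V_{3/2}$. Hence $V_{3/2}$ is a sum of two doublets and $J_\lambda$ is a coroot. The level $k$ then satisfies $2k=16$, and the Sugawara vector is $\frac1{40}\sum_\lambda(J_\lambda)_{(-1)}J_\lambda=\frac45\sum_\lambda E_\lambda$.
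\end{proof}

\subsection{The action of $S$}\label{sub.lift}

Let $g\in S$. Since $g$ fixes every $M_a$ up to isomorphism, $g\otimes g$ lifts to $Y$. Each lift acts on $M_a\otimes M_a$ as a multiple of $g_a\otimes g_a$, where $g_a$ implements $g$ on $M_a$. It therefore commutes with $s$. These lifts form a finite group $\tilde S$, an extension of $S$ by the character group $\cA^\vee$, and $\tilde S$ acts faithfully on $Y^+$.

The module $V_\odd$ is the only irreducible $Y^+$-module with half-integral spins. So each element of $\tilde S$ lifts to $V$, in two ways. We obtain a group $\hat S\subset\Aut(V)$ that maps onto $S$ with kernel a $2$-group $D$.

\begin{lemma}
The pointwise stabilizer of $V_1\oplus V_{3/2}$ in $\hat S$ maps isomorphically onto $S$.
\end{lemma}

\begin{proof}
It injects by the Lemma in \S\ref{sub.V}. Its image is normal in the simple group $S$, so it is enough to show that the image is nontrivial. Each of our three groups contains a Frobenius group $19{:}9$ \cite{ATLAS}, which lifts to $\hat S$ by the Schur--Zassenhaus theorem. Its elements of order $19$ act trivially in every representation of dimension less than $9$, and in particular on $V_1\oplus V_{3/2}$.
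\end{proof}

From now on $S$ denotes this subgroup of $\Aut(V)$. It also acts on $Y$, through $\tilde S$.

\subsection{Fields of spin $2$}\label{sub.two}

Since $S$ fixes $\psi_\lambda\otimes\psi_\lambda$, it acts on $M_{f_\lambda}\otimes M_{f_\lambda}$ by the tensor square of the action in \S\ref{sub.anyons}. By \eqref{eq.Y}, both $V_2=Y_2^+$ and $Y_2^-$ are isomorphic as $S$-modules to $M_2\oplus\bigoplus_{\lambda\neq1}(M_{f_\lambda})_{3/2}$. With (F1), (F3) and \eqref{eq.32}, this gives
\begin{equation}\label{eq.V2}
V_2\cong Y_2^-\cong\begin{cases}\rep1\oplus\rep{196883},&N=1,\\
3{\times}\rep1\oplus\rep{96255}\oplus2{\times}\rep{4371},&N=2,\\
10{\times}\rep1\oplus\rep{48620}\oplus5{\times}\rep{1938},&N=4.\end{cases}
\end{equation}

Let $P\subset V_2$ be spanned by the conformal vector and by the fields $\partial J$ and $J_{(-1)}J'$, for $J,J'\in V_1$. The current algebra has no null vectors at spin $2$, and $\nu$ is not the conformal vector. Hence $\dim P=1+(N-1)+\binom N2$, which is $1$, $3$ or $10$. Comparison with \eqref{eq.V2} yields
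\begin{equation}\label{eq.P}
V_2^S=P.
\end{equation}

The Lie algebra $V_1$ acts on the multiplicity spaces in \eqref{eq.V2}, preserving an inner product. It therefore acts trivially on the one-dimensional ones. Next let $x$ lie in $\rep{4371}$ or $\rep{1938}$ inside $L_{1/2}\otimes B_1\subset\Vn$, so that $e_\lambda\cdot x=\frac12x$. The positive modes of $J_\lambda$ annihilate $x\otimes1+1\otimes x$, because $S$ acts trivially on $V_0\oplus V_1$. By \eqref{eq.K}, $(J_\lambda)_{(0)}^2=16$ on this vector.

For $N=2$, it follows that the two copies of $\rep{4371}$ have charges $\pm4$. For $N=4$, the five-dimensional multiplicity space of $\rep{1938}$ has a weight $\pm4$, so it is the irreducible representation $\rep5$. This proves the last column of the Theorem. The Sugawara formula also gives
\begin{equation}\label{eq.35}
\omega_A\cdot x=\tfrac{2\cdot3}{8+2}\,x=\tfrac35x\qquad(N=4,\ x\in\rep{1938}\subset M_2).
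\end{equation}

\subsection{Closing the operator products}

\begin{proposition}
There is a homomorphism $\fS_N\to V$ that preserves conformal vectors and is bijective in spins less than $2$.
\end{proposition}

\begin{proof}
By \S\ref{sub.currents} we may identify $V_1$ and $V_{3/2}$ with the corresponding subspaces of $\fS_N$, compatibly with the Lie bracket, its action, and the invariant bilinear forms. This also identifies $P$ with $(\fS_N)_2$. The identification is isometric, because the form on $P$ is determined by $c$, the bracket and the level. By unitarity the form on $P$ is nondegenerate.

It remains to compare the products $u_{(n)}v$, for $u,v\in V_{3/2}$ and $n=0,1,2$. They are fixed by $S$, so by \eqref{eq.P} they lie in $P$, $V_1$ and $V_0$ respectively. Each is therefore determined by its pairings with the vectors $x$ of that space.

Invariance of the form, skew-symmetry and $V_{1/2}=0$ express the pairing of $u_{(n)}v$ with $x$ as a universal constant times $(o(x)u,v)$. Here $o(x)$ is the mode of $x$ that preserves spin. On $V_{3/2}$, the conformal vector has $o(x)=\frac32$, and
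$$o(J)=J_{(0)},\qquad o(\partial J)=-J_{(0)},\qquad o(J_{(-1)}J')=J'_{(0)}J_{(0)}.$$
The same formulas hold in $\fS_N$. Hence all operator products of the generators agree.
\end{proof}

The image is the subalgebra generated by the conformal vector, $V_1$ and $V_{3/2}$. It is therefore a unitary subalgebra, and $S\subset\Aut_N(V)$.

\section{Automorphism groups}\label{sec.aut}

Let $\gamma\in\Aut_N(V)$. We will recover the two copies of the Monster from $V$ and conclude that $\gamma\in S$.

\subsection{Separating the two copies}\label{sub.separate}

The restriction of $\gamma$ to $Y^+$ permutes the modules $Y^-$ and $Y(s)_\bZ$. The first has vectors of spin $2$. The second has none, because $M_1=0$. So $\gamma$ fixes the class of $Y^-$, and it lifts to an automorphism $\tilde\gamma$ of $Y$ that commutes with $s$. The other lift is $\tilde\gamma s$. Both lifts fix $Y_1$ pointwise, and hence fix $\nu$.

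\begin{lemma}
One of the two lifts fixes $(\omega-\omega_A)\otimes1$ and $1\otimes(\omega-\omega_A)$.
\end{lemma}

\begin{proof}
Let $U=\{x\in M_2:\omega_A\cdot x=0\}$. It is an algebra with unit $\frac12(\omega-\omega_A)$, and $U^S$ is spanned by this unit. The operator $(\omega_A)_{(1)}$ has nonnegative eigenvalues on every $M$-module, since $\omega_A$ is a sum of commuting Virasoro vectors of unitary minimal models. Its eigenvalue on $\psi_\lambda$ is at least $\frac12$. By \eqref{eq.Y}, the kernel of $\nu_{(1)}$ on $Y_2$ is therefore the algebra $U{\otimes}1\oplus1{\otimes}U$, and $\tilde\gamma$ preserves it.

A finite-dimensional unital algebra is uniquely a direct sum of indecomposable ideals. The group $S$ permutes the indecomposable summands of $U$, and there are at most $196884$ of them. No proper subgroup of $S$ has index this small \cite{ATLAS}, so $S$ fixes the unit of each summand. Since $\dim U^S=1$, the algebra $U$ is indecomposable. Thus $\tilde\gamma$ either preserves or exchanges $U\otimes1$ and $1\otimes U$, while $s$ exchanges them.
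\end{proof}

We henceforth let $\tilde\gamma$ be this lift.

\subsection{Automorphisms for $N=1$ and $N=4$}

We first show that $\tilde\gamma$ fixes $\omega\otimes1$ and every $e_\lambda\otimes1$. For $N=1$ this is the Lemma, so take $N=4$.

The vectors $e^{\pm\alpha}\in K_\lambda$ lie in $Y_2^-$ and have weights $\pm8$ for the coroot $J_\lambda$. By \eqref{eq.V2}, $\mathfrak{su}(2)$ acts on $Y_2^-$ through multiplicity spaces of dimensions $10$, $1$ and $5$. So exactly one irreducible summand $\Omega$ of $Y_2^-$ has such weights, and it is nine-dimensional. By \eqref{eq.K}, $\Omega$ contains all three vectors $e_\lambda\otimes1-1\otimes e_\lambda$.

The map $\tilde\gamma$ commutes with $\mathfrak{su}(2)$ and preserves the invariant form, so it acts on $\Omega$ as $\pm1$. It also fixes each $E_\lambda$. If the sign were $-1$, we would have
$$\tilde\gamma(\omega\otimes1)=(\omega-\omega_A)\otimes1+1\otimes\omega_A.$$
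By \eqref{eq.35}, the spin-preserving mode of the right-hand side has the eigenvalue $\frac75$ on $Y$. But all eigenvalues of $(\omega\otimes1)_{(1)}$ lie in $\frac12\bZ$. So the sign is $+1$, and the claim follows.

In both cases $\tilde\gamma$ now preserves $M\otimes1$, which is the commutant of $1\otimes\omega$. Since it commutes with $s$, it acts on $M\otimes M$ as $g\otimes g$, for some $g\in\Aut(M)$ fixing every $e_\lambda$. It follows that $\gamma$ normalizes the group $D$ of \S\ref{sub.lift}.

For $\delta\in D$, the commutator $[\gamma,\delta]$ lies in $D$ and acts trivially on $V_{3/2}$. It is the identity by the Lemma in \S\ref{sub.V}. So $\tilde\gamma$ commutes with $\cA^\vee$, and therefore preserves each summand $M_a\otimes M_a$. Hence $g$ fixes every $M_a$ up to isomorphism, and lifts to the simple current extension $\Vn$ of $M$. The lift fixes the $e_\lambda$, so it centralizes $\Lambda$. Thus $g$ is induced by an element of $S$. That element agrees with $\gamma$ on $(M\otimes M)^s$ and on $V_{3/2}$, so it equals $\gamma$.

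\subsection{Automorphisms for $N=2$}\label{sub.N2}

Write $J$ and $K$ for $J_\lambda$ and $K_\lambda$, and abbreviate $B_i\otimes B_j$ to $B_iB_j$. By (F1), the four $M$-modules are
$$L_0{\otimes}B_0\oplus L_{1/2}{\otimes}B_1,\qquad L_{1/2}{\otimes}B_0\oplus L_0{\otimes}B_1,$$
and two modules that each restrict to $L_{1/16}\otimes B_T$. Therefore
\begin{equation}\label{eq.dec}
Y=(B_0B_0\oplus B_1B_1)\otimes K\ \oplus\ (B_0B_1\oplus B_1B_0)\otimes K'\ \oplus\ B_TB_T\otimes K''.
\end{equation}
The $K$-modules $K'$ and $K''$ restrict to $L_0{\otimes}L_{1/2}\oplus L_{1/2}{\otimes}L_0$ and to two copies of $L_{1/16}{\otimes}L_{1/16}$. The $J$-charges in $K$, $K'$ and $K''$ lie in $8\bZ$, $4+8\bZ$ and $2+4\bZ$. In $K$ and $K'$, each of these charges labels exactly one Fock space.

The joint commutant of $J$ and $1\otimes(\omega-e)$ is $B_0\otimes1$. So $\tilde\gamma$ acts on $B_0B_0$ as $g\otimes g$, with $g\in\Aut(B_0)=\bB$. After composing with an element of $S$ we may suppose that $g=1$.

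By Schur's lemma, $\tilde\gamma$ acts by scalars on the charge-$4$ parts of $B_0B_1\otimes K'$ and $B_1B_0\otimes K'$. These two parts are exchanged by $s$, so the scalars have a common value $\zeta$. On the dual parts, of charge $-4$, it acts as $\zeta^{-1}$. Since $Y$ is simple, the product of $B_1B_0$ in charge $4$ with $B_0B_1$ in charge $-4$ is nonzero, and it lies in $B_1B_1$ in charge $0$. Hence $\tilde\gamma$ is trivial on the whole charge-$0$ part of $Y$.

The charges in $V_\ev$ are even by \eqref{eq.dec}, and those in $V_\odd$ are odd because $V_\odd$ is generated by a supercurrent. So $\gamma$ is trivial on the charge-$0$ part of $V$. As $V$ is simple, each charge space is an irreducible module for that part, and $\gamma$ acts on the charge spaces through a character of $\bZ$. This character is trivial, because $\gamma$ fixes the supercurrent of charge $1$. Thus $\gamma=1$, and the Theorem is proved. \qed

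\section{Distance from extremality}\label{sec.genus}

Let $V$ be the $N{=}2$ theory. Decompose it as $V=\bigoplus_{Q\in\bZ}\cW_Q\otimes F_Q$, where $F_Q$ is the Fock space of $J$ with charge $Q$ and lowest spin $Q^2/32$. Here $\cW_0$ is the commutant of $J$, of central charge $47$. Since $e^{\pm2\alpha}\in V$, the $\cW_0$-module $\cW_Q$ depends only on $Q$ modulo $16$.

\begin{proposition}
The vectors of spin less than $2$ in the $\cW_Q$ are as follows: the vacuum, for $Q\equiv0$; one vector of spin $\frac{47}{32}$, for each of $Q\equiv\pm1$; and a copy of $\rep{4371}$ of spin $\frac32$, for each of $Q\equiv\pm4$.
\end{proposition}

\begin{proof}
For even $Q$ we use \eqref{eq.dec}. The only vectors of spin less than $2$ in the $B_iB_j$ that occur there are the vacuum of $B_0B_0$ and the top spaces of $B_0B_1$ and $B_1B_0$. The flip negates $e^{\pm\alpha}$, so the vacuum survives in $Y^+$ exactly when $Q\in16\bZ$. The flip exchanges the two top spaces, so one copy of $\rep{4371}$ survives for each $Q\in4+8\bZ$.

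For odd $Q$, formula \eqref{eq.BDM} shows that the $\cW_0$-spin acts on $T(M)$ as $\frac{47}{32}+\frac12(\omega-e)_{(1)}$. By (F1) its eigenvalues are $\frac{47}{32}$ and numbers at least $\frac{47}{32}+\frac34>2$. The $\frac{47}{32}$-eigenspace of $Y(s)$ is a twisted $K$-module on which $E_{(1)}$ has eigenvalues in $\frac1{32}+\frac12\bZ$. It is therefore a sum of the irreducible twisted modules with charges in $1+8\bZ$ and in $-1+8\bZ$. Each occurs once, by our description of $V_{3/2}$. The total spin is half-integral exactly when $Q^2\equiv1\pmod{32}$, that is, when $Q\equiv\pm1\pmod{16}$.
\end{proof}

Fermion parity on $V$ is $(-1)^Q$. So the Ramond sector is obtained by spectral flow, which replaces $F_Q$ by $F_{Q-8}$. The elliptic genus
$$\varphi(\tau,z)=\tr_{\mathrm R}\bigl((-1)^Fq^{L_{0}-2}y^{J_0}\bigr)=\sum_{n,l}c(n,l)\,q^ny^l$$
has index $8$; here $L_0$ and $J_0$ are the usual zero modes. Its \emph{polar} terms are those with $32n-l^2<0$, and only the vectors listed in the Proposition contribute to them.

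Those vectors also give every term of order $q^0$ with $l\ne0$. The term with $l=0$ comes from the spin-$2$ part of $\cW_8$, which consists of the vectors $a\otimes1-1\otimes a$ with $a\in(B_0)_2$. So the genus twined by $g\in\bB$ begins
$$\varphi_g=y^8+\chi_{4371}(g)\,y^4+\bigl(1+\chi_{96255}(g)\bigr)+\chi_{4371}(g)\,y^{-4}+y^{-8}+O(q).$$

An elliptic genus is \emph{extremal} in the sense of \cite{GGKMO08} if its polar terms are exactly those of the $N{=}2$ vacuum multiplet and its spectral flows. In the Proposition, these account for the vacuum and the two vectors of spin $\frac{47}{32}$. Up to symmetry there are eleven polar coefficients at index $8$, namely $c(0,l)$ for $1\le l\le8$ and $c(1,l)$ for $6\le l\le8$. Ten of the coefficients of $\varphi$ have their extremal values. The eleventh is $c(0,4)=4371$, where an extremal theory has $0$.

We do not know whether an exactly extremal theory with $c=48$ exists. One could try to remove the $\rep{4371}$ by orbifolding a subgroup of $\bB$. That subgroup would need even order, since a group of odd order fixes a vector in every real representation of odd dimension.

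\end{document}
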